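\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\s{\sigma}
\def\k{\kappa}
\def\l{\lambda}
\def\o{\omega}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\BG}{\mathbb G}
\newcommand{\BS}{\mathbb S}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BN}{\mathbb N}
\newcommand{\tW}{\tilde W}
\newcommand{\tS}{\tilde{\mathbb S}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\CH}{\mathcal H}
\newcommand{\CO}{\mathcal O}
\newcommand{\bv}{\mathbf v}
\newcommand{\ff}{\flat\mkern-2.4mu\flat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\df}{def}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Straight lines and affine Deligne--Lusztig varieties]
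{Straight lines and dimensions of affine Deligne--Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Affine Deligne--Lusztig varieties, virtual dimension}

\begin{abstract}
A theorem of X.~He gives the nonemptiness pattern and the dimension of the
affine Deligne--Lusztig variety $X_w(b)$ when $w$ lies in a shrunken Weyl
chamber and is large compared with $[b]$. We give a short proof. It needs no
cordial elements, no purity theorem and no Hodge--Newton decomposition, and it
does not assume the basic case. The main step is to move an alcove along a line
segment and count the walls that it crosses.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Affine Deligne--Lusztig varieties go back to Rapoport \cite{Ra}. The variety
$X_w(b)$ is a group-theoretic model for the intersection of a Newton stratum
with a Kottwitz--Rapoport stratum in the special fiber of a Shimura variety. One
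wants to know whether it is empty, and what its dimension is. For fixed $[b]$
and most $w$, both questions were answered by He \cite{He21}. The purpose of
this paper is to prove his theorem by more elementary means.

\subsection{The main result}
In this introduction the group is simple and split. An element $w$ of the
Iwahori--Weyl group determines a dominant coweight $\l_w$, a nearby dominant
coweight $\l_w^{\ff}$, and an element $\eta_\s(w)$ of the finite Weyl group
$W_0$. These, and the virtual dimension $d_w(b)$, are recalled in
Section~\ref{s:prelim}.

\begin{theorem}[He]
Assume that $w$ lies in a shrunken Weyl chamber, that every simple coroot has a
positive coefficient in $\l_w-\nu_b$, and that $\l_w^{\ff}\ge\nu_b$. If
$\k(w)=\k(b)$ and $\eta_\s(w)$ has full support, then $X_w(b)$ is nonempty of
dimension $d_w(b)$. Otherwise it is empty.
\end{theorem}

We prove the full statement \cite[Theorem 6.1]{He21}, for quasi-split groups
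over any non-archimedean local field, as Theorem~\ref{main}.

\subsection{Some previous results}
For basic $[b]$, the dimension formula was conjectured in \cite{GHKR} and proved
in \cite{He14}, following \cite{GH}. We know of no proof of the general theorem
other than that of \cite{He21}. Schremmer \cite{Sch2} and Sadhukhan \cite{Sa}
obtain finer information, including numbers of irreducible components, under
regularity assumptions on $\l_w$.

Elements attached to a Coxeter element of $W_0$ are by now well understood,
through the work of He, Nie and Yu \cite{HNY} and of Schremmer, Shimada and Yu
\cite{SSY}. In particular, the Coxeter case of Theorem~\ref{thm:at} below is
contained in \cite[Theorem A]{SSY}. It is proved there by induction, using
descriptions of the smallest and largest $\s$-conjugacy classes in an Iwahori
double coset. Nie \cite{Nie} used Coxeter elements to give a direct proof of the
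converse to Mazur's inequality. We use none of the results listed in this
subsection.

\subsection{Old strategy}
The inequality $\dim X_w(b)\le d_w(b)$ was known before \cite{He21}, so the
problem is nonemptiness and the lower bound. He first reduces this to the
elements $at^\g$, with $\g$ dominant and $a\in W_0$ of full support. He shows
that these are cordial, by Mazur's inequality and Viehmann's theorem on generic
Newton points. He then quotes the nonemptiness of $X_{at^\g}(b)$ for basic
$[b]$. The other classes, and the dimension, come from the theorem of
Mili\'cevi\'c and Viehmann \cite{MV}, which rests on purity of the Newton
stratification, a local product structure on Newton strata, and Chai's length
formula. The emptiness statement comes from the Hodge--Newton decomposition for
$P$-alcoves \cite{GHKR,GHN}.

\subsection{New strategy}
We keep the elements $at^\g$, but treat them directly in Section~\ref{s:at}. A
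transversality argument, modelled on that of Deligne and Lusztig \cite{DL},
replaces $a$ by a Coxeter element $c$. The affine map $f=t^\g c$ moves the
origin by $\g$, and it moves a unique point $p$ by $\nu_b$. We slide the base
alcove from $0$ to $p$. As the dominant chamber is convex, every point on the
way is moved by a dominant vector, and this makes each wall crossing a step of
the Deligne--Lusztig reduction. Counting walls gives the virtual dimension. The
idea of moving the base alcove through the apartment is taken from He and Nie
\cite{HN14}.

Section~\ref{s:w} passes from $w$ to $at^\g$. The idea there is that of
\cite{GH}, \cite[\S11]{He14} and \cite[\S5]{He21}. Splitting off the longest
element of $W_0$, as in Shi's description of the lowest two-sided cell
\cite{Shi}, shortens it to a few identities in the Hecke algebra. In
Section~\ref{s:main}, emptiness follows by checking that the $P$-alcove
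condition survives the reduction; compare \cite{HN15}.

We quote four general results: the reduction method (Theorem~\ref{thm:red}), its
Hecke algebra form (Theorem~\ref{thm:deg}), the upper bound
(Theorem~\ref{thm:upper}) and the formula \eqref{eq:def} for the defect. All
four also enter the proof in \cite{He21}, directly or through its references.

\section{Preliminary}\label{s:prelim}

\subsection{The Iwahori--Weyl group}
Let $\BG$ be a simple quasi-split group over a non-archimedean local field $F$.
Let $\breve G$ be its group of points over the completed maximal unramified
extension, $\s$ the Frobenius, and $\breve I$ the Iwahori subgroup of a
$\s$-stable alcove $\fa$. A $\s$-fixed special vertex of $\fa$ splits the
Iwahori--Weyl group as $\tW=Y\rtimes W_0$, where $Y=X_*(T)_{\Gamma_0}$.

Roots and (co)weights always refer to the reduced root system $\Phi$ for which
the affine Weyl group is $W_a=\BZ\Phi^\vee\rtimes W_0$. Let $\BS\subset\tS$ be
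the sets of simple reflections of $W_0$ and $W_a$, $\a_s$ the simple root of
$s\in\BS$, $\rho$ the half sum of the positive roots, and $w_\BS$ the longest
element of $W_0$. For $u\in W_0$, the set $\supp_\s(u)$ is the smallest
$\s$-stable subset of $\BS$ containing the letters of a reduced word of $u$. We
write $\l\ge\l'$ (resp.\ $\l\ge_\BZ\l'$) if $\l-\l'$ is a nonnegative rational
(resp.\ integral) combination of simple coroots, and $\l^\diamondsuit$ for the
$\s$-average of $\l$.

We identify the apartment with $V=Y\otimes\mathbb R$ so that $t^\l$ acts by
$v\mapsto v+\l$ and $\fa=\{v;\ 0<\<v,\b\><1\text{ for all }\b\in\Phi^+\}$. These
coordinates differ from those of \cite{He21} by $v\mapsto-v$.

For $\l$ dominant and $y\in W_0$, the element $t^\l y$ is minimal in $W_0t^\l y$
exactly when $t^\l y\fa$ lies in the dominant chamber, that is, when
$\<\l,\a_s\>>0$ for all $s\in\BS$ with $sy<y$. In this case
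\begin{equation}\label{eq:len}
\ell(xt^\l y)=\ell(x)+\<\l,2\rho\>-\ell(y)\qquad(x\in W_0).
\end{equation}
Every $w\in\tW$ has a unique such expression $w=xt^\l y$, its \emph{standard
form}. Put $\l_w=\l$ and $\eta_\s(w)=\s^{-1}(y)x$.

\subsection{The $\s$-conjugacy classes}\label{ss:BG}
A $\s$-conjugacy class $[b]\subset\breve G$ is determined by
$\k(b)\in(\tW/W_a)_\s$ and its Newton point $\nu_b\in V$, which is dominant and
$\s$-fixed \cite{Ko97}. Every class contains a lift $\dot w$ of some $w\in\tW$
\cite[Theorem 3.7]{He14}. The Newton point of $\dot w$ is the dominant
$W_0$-conjugate of $\lim_n\frac1n(w\s)^n(v)$, for any $v\in V$. The defect
$\df(b)$ is the $F$-rank of $\BG$ minus that of the $\s$-centralizer of $b$.

Number the $\s$-orbits on $\BS$ from $1$ to $r$, and let $\o_i$ be the sum of
the fundamental weights in the $i$-th orbit. Let $\g\in Y$ with
$\k(t^\g)=\k(b)$, and put $m_i=\<\g-\nu_b,\o_i\>$. Then
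\begin{equation}\label{eq:def}
\<\g-\nu_b,\rho\>-\tfrac12\df(b)=\sum_{i=1}^r\lfloor m_i\rfloor .
\end{equation}
This is due to Kottwitz \cite{Ko06} for split groups. See
\cite[Proposition 3.8]{Ham} for unramified groups and
\cite[Proposition 3.9]{Sch1} for quasi-split groups. We also need the following
standard fact:
\begin{equation}\label{eq:int}
\text{if $m_i\notin\BZ$, then the simple reflections of the $i$-th orbit fix
$\nu_b$.}
\end{equation}
To see it, represent $[b]$ by an element $t^\mu u$, $u\in W_0$, for which the
above limit is $\nu_b$ itself. Then $u$ fixes $\nu_b$, so it is a product of
simple reflections fixing $\nu_b$. If those of the $i$-th orbit do not fix
$\nu_b$, then $u\s$ fixes $\o_i$, and so $m_i=\<\g-\mu,\o_i\>$. This is an
integer because $\g-\mu\in\BZ\Phi^\vee+(1-\s)Y$.

\subsection{Affine Deligne--Lusztig varieties}\label{ss:ADLV}
For $w\in\tW$ and $b\in\breve G$, put
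\begin{align*}
X_w(b)&=\{g\breve I\in\breve G/\breve I;\ g^{-1}b\s(g)\in\breve I\dot w\breve I\},\\
d_w(b)&=\tfrac12\bigl(\ell(w)+\ell(\eta_\s(w))-\df(b)\bigr)-\<\nu_b,\rho\>.
\end{align*}
The variety is empty unless $\k(w)=\k(b)$. We set $\dim\emptyset=-\infty$, so a
lower bound on the dimension implies nonemptiness.

\begin{theorem}[{\cite[Corollary 10.4]{He14}, \cite[Theorem 2.30]{He16}}]
\label{thm:upper}
For all $w$ and $b$, we have $\dim X_w(b)\le d_w(b)$.
\end{theorem}

The alcove $w\fa$ lies in a \emph{shrunken Weyl chamber} if it lies in none of
the strips $0<\<v,\b\><1$, $\b\in\Phi^+$.

Let $w=xt^\l y$ be in standard form and $J=\{s\in\BS;\ sy<y\}$. Let
$\rho_J^\vee$ be the sum of the fundamental coweights indexed by $J$, and
$\eta_J^\vee$ the dominant conjugate of $-\s^{-1}(\rho_J^\vee)$. By definition,
$\l_w^{\ff}$ is the least element, for $\ge_\BZ$, of the set
\begin{equation}\label{eq:flat}
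\{\g\text{ a dominant coweight};\ \g\ge_\BZ\l-\rho_J^\vee-\eta_J^\vee\}.
\end{equation}

\section{Some combinatorial tools}

\subsection{Deligne--Lusztig reduction}\label{ss:red}
A \emph{move} replaces $w$ by $sw\s(s)$, where $s\in\tS$ and
$\ell(sw\s(s))\le\ell(w)$. In the next theorem, (1) and (2) are
\cite[Corollary 2.5.3]{GH}, (3) is \cite[Theorem 2.10]{HN14}, and (4) is
\cite[Theorems 3.5 and 4.8]{He14}; see also \cite[\S2]{He16}.

\begin{theorem}\label{thm:red}
Let $w\in\tW$ and $s\in\tS$.
\begin{enumerate}
\item If $\ell(sw\s(s))=\ell(w)$, then $\dim X_w(b)=\dim X_{sw\s(s)}(b)$.
\item If $\ell(sw\s(s))=\ell(w)-2$, then
$\dim X_w(b)=1+\max\{\dim X_{sw\s(s)}(b),\dim X_{sw}(b)\}$.
\item Some sequence of moves takes $w$ to an element of minimal length in its
$\s$-conjugacy class.
\item If $w$ has minimal length in its $\s$-conjugacy class, then $\dim X_w(b)$
is $\ell(w)-\<\nu_b,2\rho\>$ if $\dot w\in[b]$, and $-\infty$ otherwise.
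\end{enumerate}
\end{theorem}

When $\k(w)=\k(b)$, these rules compute $\dim X_w(b)$ from $(\Phi,\s)$, the
action of $w$ on $V$, and $\nu_b$. By \eqref{eq:def}, the same data determine
$d_w(b)$. So, as in \cite[\S6]{He14}, we may replace $\BG$ by the unramified
adjoint group over $\mathbb F_q((\epsilon))$ attached to $(\Phi,\s)$, with $q$ a
large prime. In doing so we replace $w$, and an element of $\tW$ representing
$[b]$, by their images in the new Iwahori--Weyl group.

\emph{In all proofs below, $\BG$ is such a group.} In particular, $Y$ is the
coweight lattice. We fix $b$ and write $\nu=\nu_b$.

\subsection{The Hecke algebra}\label{ss:hecke}
Put $\xi=\bv-\bv^{-1}$. The Hecke algebra $\CH$ has a $\BZ[\bv^{\pm1}]$-basis
$(T_w)_{w\in\tW}$, with $T_uT_{u'}=T_{uu'}$ when the lengths add and
$T_s^2=1+\xi T_s$ for $s\in\tS$. Let $\CH^+=\sum_w\BN[\xi]T_w$. Since $T_sT_u$
is either $T_{su}$ or $T_{su}+\xi T_u$, the set $\CH^+$ is closed under
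products, and
\begin{equation}\label{eq:prod}
T_uT_{u'}\in T_{uu'}+\CH^+,\qquad
T_uT_{u'}\in\xi^{\ell(u)+\ell(u')-\ell(u*u')}T_{u*u'}+\CH^+ .
\end{equation}
Here $u*u'$ is the Demazure product. For $u,u'\in W_0$, its support is the union
of the supports of $u$ and $u'$.

For a $\s$-conjugacy class $\CO$ of $\tW$, let $w_\CO\in\CO$ be of minimal
length.

\begin{theorem}[{\cite[Theorems 5.3 and 6.7]{HN14}, \cite[Theorem 6.1]{He14}}]
\label{thm:deg}
The $T_{w_\CO}$ form a basis of $\CH$ modulo the span of the elements
$hh'-h'\s(h)$. The coordinates $F_{w,\CO}$ of $T_w$ lie in $\BN[\xi]$, and
\[
\dim X_w(b)=\max_{\CO;\ \dot w_\CO\in[b]}
\tfrac12\bigl(\ell(w)+\ell(w_\CO)+\deg F_{w,\CO}\bigr)-\<\nu,2\rho\>.
\]
\end{theorem}

Define a linear form on $\CH$ by
$\phi(T_w)=\sum_{\dot w_\CO\in[b]}\bv^{\ell(w_\CO)}F_{w,\CO}$, and put
$\d(h)=\deg_\bv\phi(h)+\df(b)-\<\nu,2\rho\>$. The theorem gives
\begin{equation}\label{eq:delta}
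\d(hh')=\d(h'\s(h)),\qquad
\d(T_w)-\ell(\eta_\s(w))=2\bigl(\dim X_w(b)-d_w(b)\bigr).
\end{equation}
Also $\d(\xi h)=\d(h)+1$. For $h,h'\in\CH^+$ we have $\d(h+h')\ge\d(h)$, because
the nonzero values of $\phi$ on $\CH^+$ have positive leading coefficients.

\subsection{Alcoves}\label{ss:alc}
The \emph{walls} are the hyperplanes $H_{\b,n}=\{v;\ \<v,\b\>=n\}$, with
$\b\in\Phi^+$ and $n\in\BZ$. The positive side of $H_{\b,n}$ is $\<v,\b\>>n$.
For an alcove $C$, let $k_\b(C)=\lfloor\<v,\b\>\rfloor$, where $v\in C$. Write
$C\preceq C'$ if $k_\b(C)\le k_\b(C')$ for all $\b\in\Phi^+$. The gallery
distance is additive along chains for $\preceq$.

For $v\in V$, let $v^+$ be the alcove containing $v+e$ for all small strictly
dominant $e$. Thus $k_\b(v^+)=\lfloor\<v,\b\>\rfloor$. We have $C\preceq v^+$
whenever $v\in\overline C$, and $v^+\preceq v_1^+$ whenever $v_1-v$ is dominant.

The elements $f$ of $\tW\s\subset\tW\rtimes\<\s\>$ act on $V$. We say that $f$
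\emph{reverses} a wall $H$ if it maps the positive side of $H$ to the negative
side of $fH$. For $f=t^\mu\s u$ with $u\in W_0$, the reversed walls are the
$H_{\b,n}$ with $u\b<0$. For $C=j\fa$ with $j\in W_a$, define $f_C\in\tW$ by
$j^{-1}fj=f_C\,\s$. Then
\begin{equation}\label{eq:fC}
\ell(f_C)=\sum_{\b\in\Phi^+}|k_\b(fC)-k_\b(C)|.
\end{equation}
The condition $C\preceq fC$, which removes the absolute values, is a form of
the length positivity of \cite{Sch1}. If $s\in\tS$, then $s_H=jsj^{-1}$ is the
reflection in a wall $H$ of $C$, and
\begin{equation}\label{eq:cross}
sf_C\s(s)=f_{s_HC},\qquad sf_C=(fs_H)_{s_HC}.
\end{equation}

\begin{lemma}\label{lem:square}
If $C\preceq C'\preceq fC'$ and $C\preceq fC\preceq fC'$, then
$\dim X_{f_C}(b)=\dim X_{f_{C'}}(b)$.
\end{lemma}

\begin{proof}
Write $C=j\fa$ and $C'=ju\fa$ with $j,u\in W_a$. Then $uf_{C'}=f_C\s(u)$, and
the two chains show that the lengths add on both sides. Hence
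$\ell(f_C)=\ell(f_{C'})$ and $T_{f_{C'}}=T_u^{-1}T_{f_C}T_{\s(u)}$. Now apply
Theorem~\ref{thm:deg}.
\end{proof}

\section{The elements $at^\g$}\label{s:at}

This section proves the following lower bound.

\begin{theorem}\label{thm:at}
Let $\g$ be a dominant coweight with $\k(t^\g)=\k(b)$ and
$\g^\diamondsuit\ge\nu$. Let $a\in W_0$ with $\supp_\s(a)=\BS$. Then
$\dim X_{at^\g}(b)\ge d_{at^\g}(b)$. Equivalently, $\d(T_{at^\g})\ge\ell(a)$.
\end{theorem}

\subsection{Transversality}
The next lemma will be used at both ends of the line segment.

\begin{lemma}\label{lem:trans}
Let $f\in\tW\s$ and $p\in V$ be such that $f(p)-p$ is dominant and
$f(p^+)=f(p)^+$. Write $p^+=j\fa$ with $j\in W_a$, and put $z=f_{p^+}$. Let
$W'\subset W_a$ be the stabilizer of $p_0=j^{-1}p\in\overline\fa$. Then for
$u'\le u$ in $W'$,
\[
\dim X_{uz}(b)-\ell(u)\ge\dim X_{u'z}(b)-\ell(u').
\]
\end{lemma}

\begin{proof}
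Both $p^+$ and $f(p)^+$ lie on the positive side of every wall through $p$. So
$z$ is minimal in $W'z$, and

(a) $\breve I\dot u\breve I\dot z\subset\breve I\dot u\dot z\breve I$ for all
$u\in W'$.

\noindent
Suppose that an affine root vanishes at $p$ and is negative on $p^+$. Its image
under $f$ vanishes at $f(p)$ and is negative on $f(p)^+$. The gradient of this
image is therefore a negative root, and so its value at $p$ is nonnegative.
Transporting by $j^{-1}$, we get

(b) if an affine root $\tilde\a$ vanishes at $p_0$ and is negative on $\fa$,
then $(z\s\tilde\a)(p_0)\ge0$.

Let $\breve P\supset\breve I$ be the parahoric subgroup of $p_0$, $M$ its
reductive quotient, and $B\subset M$ the image of $\breve I$. The affine root
subgroup $x_{\tilde\a}(\overline{\mathbb F}_q)$ lies in $\breve P$ when
$\tilde\a(p_0)\ge0$. Let $U\subset\breve P$ be the product of these subgroups
over the roots $\tilde\a$ in (b). It maps isomorphically onto the unipotent
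radical of the Borel subgroup of $M$ opposite to $B$. For
$h=\prod x_{\tilde\a}(t_{\tilde\a})\in U$ we have, with some constants
$c_{\tilde\a}$,
\[
\psi(h):=\dot z\s(h)\dot z^{-1}
=\prod x_{z\s\tilde\a}(c_{\tilde\a}t_{\tilde\a}^{\,q}).
\]
By (b), this lies in $\breve P$. The induced morphism $\psi\colon U\to M$ has
zero differential.

Let $\pi\colon\breve G/\breve I\to\breve G/\breve P$ be the projection, and let
$g\breve I\in X_{u'z}(b)$. Changing $g$ within $g\breve I$, we may assume that
$g^{-1}b\s(g)=m\dot z$ with $m\in\breve I\dot u'\breve I$. The points
$gh\breve I$, $h\in U$, form an open neighborhood of $g\breve I$ in its fiber
under $\pi$, and $(gh)^{-1}b\s(gh)=h^{-1}m\psi(h)\dot z$. By (a), the part of
this neighborhood that lies in $X_{uz}(b)$ is
\[
U_u=\{h\in U;\ h^{-1}m\psi(h)\in B\dot uB\text{ in }M\}.
\]
Consider the morphism
\[
\Theta\colon B\times U\times B\longrightarrow M,\qquad
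(b_1,h,b_2)\longmapsto b_1h^{-1}m\psi(h)b_2 .
\]
It is smooth, since $(b_1,h)\mapsto b_1h^{-1}$ is an open immersion and
$d\psi=0$. Its image is thus an open union of Bruhat cells. The image contains
$B\dot u'B$, hence also $B\dot uB$. Therefore
$\Theta^{-1}(B\dot uB)=B\times U_u\times B$ is nonempty of pure codimension
$\dim U-\ell(u)$. That is, $U_u$ is nonempty of pure dimension $\ell(u)$.

This shows that $\pi(X_{u'z}(b))\subset\pi(X_{uz}(b))$. The case $u'=u$ shows,
for every $u\in W'$, that all nonempty fibers of $\pi$ on $X_{uz}(b)$ have
dimension $\ell(u)$. So $\dim X_{uz}(b)-\ell(u)=\dim\pi(X_{uz}(b))$, and the
lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:at}}
A reduced word of $a$ has a subword $c=s_1\cdots s_r$ with one letter from each
$\s$-orbit. Number the orbits accordingly, and put $m_i=\<\g-\nu,\o_i\>\ge0$. By
\eqref{eq:def}, $d_{at^\g}(b)=\ell(a)+\sum_i\lfloor m_i\rfloor$.
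Lemma~\ref{lem:trans} applies to $t^\g\s$ and the point $0$, with $z=t^\g$ and
$W'=W_0$. Since $c\le a$, it suffices to prove that
\begin{equation}\label{eq:goal}
\dim X_{ct^\g}(b)\ge r+\sum_i\lfloor m_i\rfloor=\sum_i\lceil m_i\rceil+N,
\qquad\text{where } N=\#\{i;\ m_i\in\BZ\}.
\end{equation}

Put $f=t^\g\s c$ and $\b_i=s_r\cdots s_{i+1}(\a_{s_i})$. The walls reversed by
$f$ are the $H_{\b_i,n}$. Telescoping gives
$v-cv=\sum_i\<v,\b_i\>\a_{s_i}^\vee$, so
\begin{equation}\label{eq:coord}
\<f(v)-v,\o_i\>=\<\g,\o_i\>-\<v,\b_i\>\qquad(v\in V).
\end{equation}
The linear map $\s c-1$ is invertible. Indeed, if $\s cv=v$, then all
$\<v,\b_i\>$ vanish by \eqref{eq:coord}. So $v$ is fixed by $s_r,\dots,s_1$ in
turn, then by $\s$, and hence by $W_0$.

Let $p$ be the point with $f(p)=p+\nu$. By \eqref{eq:coord}, $\<p,\b_i\>=m_i$.
Choose a small vector $e$ with $\s ce-e$ strictly dominant. By \eqref{eq:coord},
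$\<e,\b_i\><0$ for all $i$. We take $e$ generic, so that the segment $[e,p+e]$
has its ends in alcoves and crosses the walls one at a time. For $0\le\tau\le1$,
the map $f$ moves the point $\tau p+e$ by the dominant vector
$(1-\tau)\g+\tau\nu+(\s ce-e)$. Thus
\begin{equation}\label{eq:pos}
C\preceq fC\quad\text{for every alcove $C$ that meets $[e,p+e]$.}
\end{equation}

For $v\in\{0,p\}$, let $C_v$ be the alcove containing $v+e$, and let
$C'_v=f^{-1}(f(v)^+)$. Write $D(C)=\dim X_{f_C}(b)$. We have $C'_0=c^{-1}\fa$
and $f_{C'_0}=ct^\g$. So \eqref{eq:goal} follows from three claims:
\[
\text{(a) }D(C'_v)=D(C_v);\qquad
\text{(b) }D(C_0)\ge D(C_p)+\sum_i\lceil m_i\rceil;\qquad
\text{(c) }D(C'_p)\ge N .
\]

\emph{Proof of} (a). Both $C_v$ and $C'_v$ have $v$ in their closure, and
$f(v)-v$ is dominant. Together with \eqref{eq:pos}, this gives
$C_v\preceq fC_v\preceq f(v)^+=fC'_v$ and $C'_v\preceq v^+\preceq fC'_v$. Among
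the walls through $v$, the alcove $C'_v$ is on the negative side of exactly
those reversed by $f$. As $\<e,\b_i\><0$, the alcove $C_v$ is also on their
negative side. Hence $C_v\preceq C'_v$, and Lemma~\ref{lem:square} applies.

\emph{Proof of} (b). Follow the alcoves $C$ along the segment from $e$ to $p+e$.
By \eqref{eq:fC} and \eqref{eq:pos},
$\ell(f_C)=\sum_\b k_\b(fC)-\sum_\b k_\b(C)$ throughout. When $C$ crosses a wall
$H$, the alcove $fC$ crosses $fH$. If $f$ does not reverse $H$, the two sums
change by the same amount, and the length is unchanged. The reversed walls on
the way are the $H_{\b_i,n}$ with $0\le n<m_i$. There are
$\sum_i\lceil m_i\rceil$ of them. Each is crossed towards its positive side, so
the length drops by $2$. By \eqref{eq:cross} and Theorem~\ref{thm:red}(1),(2),
$D(C)$ is unchanged at a crossing of the first kind, and
$D(C)\ge D(s_HC)+1$ at one of the second kind.

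\emph{Proof of} (c). The reversed walls through $p$ are the $N$ walls
$H_{\b_i,m_i}$ with $m_i\in\BZ$. Let $u$ be the product of their reflections, in
increasing order of $i$, and put $f'=fu$. Then $f'(p)=p+\nu$. Moreover
$f'=t^{\g'}\s c'$, where $\g'\in\g+\BZ\Phi^\vee$ and $c'$ is the subword of $c$
formed by the $s_i$ with $m_i\notin\BZ$.

For these $i$, define $\b'_i$ from $c'$ as $\b_i$ was defined from $c$. The
computation \eqref{eq:coord}, applied to $f'$, gives
$\<p,\b'_i\>=\<\g'-\nu,\o_i\>\in m_i+\BZ$, which is not an integer. So $f'$
reverses no wall through $p$, that is, $f'(p^+)=f'(p)^+$. It follows that
Lemma~\ref{lem:trans} applies to $f'$ and $p$, and that $C'_p=u(p^+)$.

Let $j$, $W'$ and $z=f'_{p^+}$ be as in that lemma. Then $f_{C'_p}=u_1z$ with
$u_1=j^{-1}u^{-1}j\in W'$. The length of $u_1$ is the number of walls between
$p^+$ and $C'_p$, which is $N$. Taking $u'=1$ in the lemma, we get
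$D(C'_p)\ge N+\dim X_z(b)$. Finally, $\s c'$ fixes $\nu$ by \eqref{eq:int}, so
$(f')^n(p)=p+n\nu$ for all $n$. Thus $\dot z$ has Newton point $\nu$. Also
$\k(z)=\k(t^\g)=\k(b)$. Hence $\dot z\in[b]$ and $X_z(b)\ne\emptyset$. This
proves (c), and with it the theorem.\qed

\section{From $w$ to $at^\g$}\label{s:w}

\begin{theorem}\label{thm:lower}
Suppose that $w\fa$ lies in a shrunken Weyl chamber, $\k(w)=\k(b)$,
$\supp_\s(\eta_\s(w))=\BS$ and $(\l_w^{\ff})^\diamondsuit\ge\nu$. Then
$\dim X_w(b)\ge d_w(b)$.
\end{theorem}

\begin{proof}
Let $w=xt^\l y$ and $J$ be as in \S\ref{ss:ADLV}. Put $\eta=\eta_\s(w)$ and
$\mu=\l-\rho_J^\vee$. By \eqref{eq:delta}, we must show that
$\d(T_w)\ge\ell(\eta)$. The coweight $\mu$ is dominant and $w_2=t^{\rho_J^\vee}y$
is in standard form. So $T_w=T_{xt^\mu}T_{w_2}$ by \eqref{eq:len}.

We claim that $xt^\mu s<xt^\mu$ for all $s\in\BS$. If $\<\mu,\a_s\>>0$, this
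follows from \eqref{eq:len}. If $\<\mu,\a_s\>=0$, then $0<\a_s<1$ on
$t^\l y\fa$, and so $0<x\a_s<1$ on $w\fa$. The shrunken hypothesis forces
$x\a_s$ to be a negative root, whence $xt^\mu s=xst^\mu<xt^\mu$.

Therefore $T_w=T_{w_1}T_{w_\BS}T_{w_2}$ with $w_1=xt^\mu w_\BS$. By
\eqref{eq:delta} and \eqref{eq:prod},
\[
\d(T_w)=\d(T_{\s^{-1}(w_2)}T_{w_1}T_{w_\BS})\ge\d(T_{w'}T_{w_\BS}),
\]
where
\[
w'=\s^{-1}(w_2)w_1=\eta\,t^{\mu+\eta^{-1}\s^{-1}(\rho_J^\vee)}\,w_\BS .
\]
Let $w'=x't^\g y'$ be the standard form. Then $\k(t^\g)=\k(w)=\k(b)$. A dominant
coweight is $\ge_\BZ$ each of its conjugates, so
\[
\g\ge_\BZ\mu+\eta^{-1}\s^{-1}(\rho_J^\vee)\ge_\BZ\mu-\eta_J^\vee .
\]
Thus $\g$ lies in the set \eqref{eq:flat}, and
$\g^\diamondsuit\ge(\l_w^{\ff})^\diamondsuit\ge\nu$.

Put $y''=y'w_\BS$ and $a=\s^{-1}(y'')*x'$. Comparing the finite parts of the two
expressions for $w'$ gives $x'y''=\eta$. Hence $\supp_\s(a)=\BS$. We have
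$T_{w_\BS}=T_{(y')^{-1}}T_{y''}$, and so \eqref{eq:len} gives
$T_{w'}T_{w_\BS}=T_{x'}T_{t^\g}T_{y''}$. By \eqref{eq:delta}, \eqref{eq:prod}
and Theorem~\ref{thm:at},
\begin{align*}
\d(T_w)\ge\d(T_{\s^{-1}(y'')}T_{x'}T_{t^\g})
&\ge\ell(y'')+\ell(x')-\ell(a)+\d(T_{at^\g})\\
&\ge\ell(y'')+\ell(x')\ge\ell(\eta).\qedhere
\end{align*}
\end{proof}

\section{Proof of the main theorem}\label{s:main}

Here is the theorem in its general form.

\begin{theorem}\label{main}
Let $\BG$ be a simple quasi-split group over $F$, $b\in\breve G$ and $w\in\tW$.
Assume that $w\fa$ lies in a shrunken Weyl chamber, and that
\[
\l_w^\diamondsuit-\nu_b\in\sum_{s\in\BS}\BQ_{>0}\,\a_s^\vee,\qquad
(\l_w^{\ff})^\diamondsuit\ge\nu_b .
\]
If $\k(w)=\k(b)$ and $\supp_\s(\eta_\s(w))=\BS$, then $X_w(b)$ is nonempty of
dimension $d_w(b)$. Otherwise $X_w(b)$ is empty.
\end{theorem}

We may assume that $\k(w)=\k(b)$, and that $\BG$ is as in \S\ref{ss:red}.

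\subsection{The emptiness pattern}
Let $w=xt^\l y$ be the standard form. Suppose that $\supp_\s(\eta_\s(w))$ misses
the $i$-th orbit, and that $X_w(b)\ne\emptyset$. Put $\o=\o_i$ and
$\Psi=\{\b\in\Phi;\ \<\b^\vee,\o\>>0\}\subset\Phi^+$. Call a pair $(f,C)$, with
$f\in\tW\s$ and $C$ an alcove, \emph{good} if
\[
\<f(v)-v,\o\>=\<\l,\o\>\ \text{ for all }v\in V,\qquad
k_\b(fC)\ge k_\b(C)\ \text{ for all }\b\in\Psi .
\]
This is a version of the $P$-alcove condition of \cite{GHKR,GHN}. The pair
$f=t^\l\s\,\eta_\s(w)$, $C=x^{-1}\fa$ has $f_C=w$. It is good, because $\s$ and
$\eta_\s(w)$ fix $\o$, and $k_\b(C)\le0\le k_\b(t^\l y\fa)=k_\b(fC)$ for all
$\b\in\Phi^+$.

Let $(f,C)$ be any good pair. The linear part of $f$ fixes $\o$, so it permutes
$\Psi$. Let $H=H_{\a,n}$ be a wall of $C$, and put $C'=s_HC$.

(a) If $\a\notin\Psi$, then $(f,C')$ and $(fs_H,C')$ are good.

\noindent
Indeed, $s_H$ preserves the function $\<\cdot,\o\>$, and crossing $H$ or $fH$
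changes no $k_\b$ with $\b\in\Psi$.

(b) If $\a\in\Psi$, then $\ell(f_{C'})\ge\ell(f_C)$, and $(f,C')$ is good if
equality holds.

\noindent
Indeed, on passing from $C$ to $C'$, the differences $k_\b(fC)-k_\b(C)$ with
$\b\notin\Psi$ do not change. Those with $\b\in\Psi$ keep the same sum, since
$f$ does not reverse $H$, and they were all nonnegative. So (b) follows from
\eqref{eq:fC}.

Now choose a good pair with $X_{f_C}(b)\ne\emptyset$ and $\ell(f_C)$ as small as
possible. By (a), (b), \eqref{eq:cross} and Theorem~\ref{thm:red}(1), a move
that preserves the length leads to another such pair. A move that lowers the
length would fall under (a), and Theorem~\ref{thm:red}(2) would then contradict
minimality. By Theorem~\ref{thm:red}(3),(4), the element $f_C$ represents $[b]$.
So $\nu$ is the dominant conjugate of $\nu_f=\lim_n\frac1nf^n(0)$, and
\[
\<\nu,\o\>\ge\<\nu_f,\o\>=\<\l,\o\>=\<\l^\diamondsuit,\o\>.
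\]
This contradicts the assumption on $\l_w^\diamondsuit-\nu_b$. Hence
$X_w(b)=\emptyset$.

\subsection{The dimension formula}
If $\supp_\s(\eta_\s(w))=\BS$, then Theorem~\ref{thm:lower} gives
$\dim X_w(b)\ge d_w(b)$, and in particular $X_w(b)\ne\emptyset$.
Theorem~\ref{thm:upper} gives the opposite inequality. This completes the proof
of Theorem~\ref{main}.\qed

\subsection{A final remark}
The theory of cordial elements also shows that $X_{at^\g}(b)$ is
equidimensional, and it describes the closures of the corresponding Newton
strata \cite{MV}. These facts are not part of Theorem~\ref{main}, and the
argument given here does not recover them.

\end{document}
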